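\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\widetilde{L}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\breg}[2]{D_\phi(#1,#2)}
\newcommand{\cost}[2]{\mathcal{D}_\phi(#1,#2)}
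\newcommand{\kl}[2]{\mathcal{D}_{\mathsf{KL}}(#1\,\Vert\,#2)}
\newcommand{\MLA}{\ensuremath{\mathsf{MLA}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Convergence of the mirror-Langevin algorithm\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence rates of Ahn and Chewi for the mirror-Langevin algorithm, with the same assumptions and the same constants. Their analysis tracks the law of the iterates by means of the calculus of optimal transport. We track test functions instead, and replace the transport theory by one inequality of Alexandrov--Bakelman--Pucci type, which follows from the second derivative test and the area formula. The proof uses no optimal transport map, no Wasserstein gradient, and no displacement convexity.
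\end{abstract}

\section{Introduction}

Let $\Q\subseteq\R^d$ be open and convex, and let $V:\Q\to\R$ be convex. We wish to draw an approximate sample from the density $\pi\propto\exp(-V)$ on $\Q$ using evaluations of $\nabla V$. One way to respect the constraint is borrowed from mirror descent: choose a mirror map $\phi$ on $\Q$ and run the \emph{mirror-Langevin diffusion}~\cite{ZPFP20}
\begin{equation}\tag{$\mathsf{MLD}$}\label{eq:mld}
\mathrm{d}\nabla\phi(X_t)=-\nabla V(X_t)\dd t+\sqrt2\,[\nabla^2\phi(X_t)]^{1/2}\dd B_t .
\end{equation}
The \emph{mirror-Langevin algorithm} (\MLA) of Ahn and Chewi~\cite{AC21} alternates a step of mirror descent with a run of the noise term of~\eqref{eq:mld}. Their main result bounds the KL divergence between the averaged law of the iterates and $\pi$, with a bias proportional to the step size.

\medskip\noindent\textbf{Technical motivation.}
Following Durmus, Majewski, and Miasojedow~\cite{DMM19}, the proof in~\cite{AC21} splits the KL divergence into an energy and an entropy. The energy needs only two short computations. The difficulty lies in the entropy, which is handled in four stages:
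\begin{enumerate}[(i),nosep]
\item the law of the diffusion is viewed as a curve in Wasserstein space, and the entropy is differentiated along it;
\item the Bregman transport cost is shown to be superdifferentiable along this curve;
\item a version of Brenier's theorem is established for that cost;
\item the resulting map is combined with the convexity of the entropy along generalized geodesics~\cite{AGS08}.
\end{enumerate}
Each stage draws on a substantial part of the theory of optimal transport. Yet for a deterministic initialization, the final KL bound does not involve a transport problem at all. This suggests the question:
\begin{center}
\emph{Can \MLA{} be analyzed with ordinary calculus?}
\end{center}

\noindent\textbf{Our contributions.}
We show that it can. We replace (i)--(iv) by a single inequality for the semigroup of the diffusion step (Theorem~\ref{thm:abp}), which rests on the following observation. If $x$ maximizes $u(\cdot)-\breg{y}{\cdot}$, where $D_\phi$ is the Bregman divergence, then $y=T(x)$ for the explicit map $T=\mathrm{id}-[\nabla^2\phi]^{-1}\nabla u$. The second derivative test then gives
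\[
0\le\det\nabla T(x)\le\exp(-\gen u(x)),
\]
where $\gen$ is exactly the generator of the diffusion step.

From this inequality we derive the three guarantees of~\cite{AC21}: for convex and relatively smooth potentials (Theorem~\ref{thm:w}), for strongly relatively convex potentials (Theorem~\ref{thm:s}), and for convex Lipschitz potentials (Theorem~\ref{thm:n}). The KL bounds use nothing from optimal transport except the definition of a coupling. Kantorovich duality is used once, for the assertion whose conclusion is itself a transport cost. Since no entropy or density is differentiated, we need no integrability or regularity estimates for the laws of the iterates.

The two computations for the energy, namely the mirror descent inequality and the bound on $\gen V$, are those of~\cite{AC21}. We reprove them and claim no novelty for them.

\medskip\noindent\textbf{Other related works.}
Integrating a Jacobian over a set of contact points is the method of Alexandrov, Bakelman, and Pucci (ABP); its parabolic version is due to Krylov~\cite{Kry76} and Tso~\cite{Tso85}. The idea that ABP, applied to the solution of a \emph{linear} equation, can do the work of the Brenier map comes from Cabr\'e's proof of the isoperimetric inequality~\cite{Cab08,CRS16}. The comparison of a determinant with a trace also underlies the transport arguments in~\cite{Cor17,AC21}.

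Passing to test functions and inf-convolutions is a standard way to prove transport estimates for heat flows~\cite{Kuw10,AGS15,BGL15}. Those works treat powers of a distance and start from a gradient or curvature bound, which we do not assume. The evolution of a Legendre transform under the heat flow is exploited in~\cite{CGNT24}, and evolution variational inequalities for general costs are studied in~\cite{ASS25}. We have not found Theorem~\ref{thm:abp} in the literature.

Mirror-Langevin methods are analyzed under other hypotheses in~\cite{Jia21,LTVW22,CKP26}. Under the present ones, Chen et al.~\cite{CCRZ26} recently obtained a high-accuracy guarantee for a different algorithm; their analysis follows~\cite{AC21} and uses an infinitesimal version of its progress bound.

\section{The mirror-Langevin algorithm}

\subsection{Background}

\noindent\underline{\textbf{Mirror map and target}.}
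The setting is that of~\cite{AC21}. The mirror map $\phi$ is a convex function of Legendre type~\cite[\S26]{Roc70}, which is $C^3$ with positive definite Hessian on $\Q:=\operatorname{int}\operatorname{dom}\phi$. Thus $\nabla\phi$ is a $C^2$ diffeomorphism of $\Q$ onto $\operatorname{int}\operatorname{dom}\phi^\star$, with inverse $\nabla\phi^\star$. We write
\[
A:=[\nabla^2\phi]^{-1},\qquad
\breg{y}{x}:=\phi(y)-\phi(x)-\inp{\nabla\phi(x)}{y-x},
\]
and $\norm{v}_H:=\sqrt{\inp{v}{Hv}}$. Differentiation in the second argument gives
\begin{equation}\label{eq:gradD}
\nabla_x\breg{y}{x}=\nabla^2\phi(x)\,(x-y).
\end{equation}
The potential $V$ is convex and $C^2$ on $\Q$, and is normalized so that $\pi=e^{-V}$ is a probability density on $\Q$.\footnote{Formally, \cite{AC21} asks that $\operatorname{int}\operatorname{dom}V\subseteq\overline{\Q}$. Both the algorithm and the definition of relative convexity evaluate $\nabla V$ throughout $\Q$, so the two open domains coincide.} In particular $V$ is bounded below~\cite[Lemma 2.2.1]{BGVV14}. All measures live on $\Q$. We write $\mu(f):=\int f\dd\mu$, and $C_b$ denotes the bounded continuous functions on $\Q$.

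\medskip\noindent\underline{\textbf{KL divergence}.}
We use the Donsker--Varadhan formula~\cite[Lemma 1.4.3]{DE97} in the form
\begin{equation}\label{eq:dv}
\kl{\mu}{\pi}=\sup_{g\in\G}\mu(g),\qquad \G:=\{g\in C_b:\pi(e^g)=1\}.
\end{equation}

\noindent\underline{\textbf{Transport cost and envelopes}.}
The Bregman transport cost is
\[
\cost{\pi}{\mu}:=\inf\{\E\breg{Y}{X}:Y\sim\pi,\ X\sim\mu\}.
\]

\begin{definition}[Bregman envelope]
For $f:\Q\to\R$ bounded above and $\lambda\ge0$, let
\[
S_\lambda f(y):=\sup_{x\in\Q}\{f(x)-\lambda\breg{y}{x}\},\qquad S:=S_1 .
\]
\end{definition}

The function $S_\lambda f$ is lower semicontinuous, and $f\le S_\lambda f\le\sup f$. Integrating the inequality $f(x)\le S_\lambda f(y)+\lambda\breg{y}{x}$ against a coupling gives
\begin{equation}\label{eq:weak}
\mu(f)\le\pi(S_\lambda f)+\lambda\,\cost{\pi}{\mu}\qquad\text{for } f\in C_b .
\end{equation}
Kantorovich duality~\cite[Theorem 5.10(i)]{Vil09}, which we need only for the first part of Theorem~\ref{thm:s}, says that this is sharp:
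\begin{equation}\label{eq:kant}
\cost{\pi}{\mu}=\sup_{f\in C_b}\{\mu(f)-\pi(Sf)\}.
\end{equation}

\noindent\underline{\textbf{Area formula}.}
If $T:\Q\to\R^d$ is $C^1$ and $h\ge0$ is Borel, then~\cite[\S3.3]{EG15}
\begin{equation}\label{eq:area}
\int_{\R^d}\sum_{x\in T^{-1}(y)}h(x)\dd y=\int_\Q h\,\lvert\det\nabla T\rvert\dd x .
\end{equation}

\subsection{Discretization of the mirror-Langevin diffusion}

Fix a step size $\eta>0$.

\begin{mdframed}
\textbf{The mirror-Langevin algorithm (\MLA)~\cite{AC21}:}
\begin{align*}
X_{k+1/2}&:=\Psi(X_k), &
\Psi(x)&:=\argmin_{z\in\Q}\,[\eta\inp{\nabla V(x)}{z}+\breg{z}{x}],\\
X_{k+1}&:=\nabla\phi^\star(W_\eta), &
\mathrm{d}W_t&=\sqrt2\,[\nabla^2\phi^\star(W_t)]^{-1/2}\dd B_t,\quad W_0=\nabla\phi(X_{k+1/2}).
\end{align*}
\end{mdframed}

Each iteration uses a fresh Brownian motion. As in~\cite{AC21}, the algorithm is taken to be well defined: the minimum is attained and $W$ does not explode. By first-order optimality,
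\begin{equation}\label{eq:opt}
\nabla\phi(\Psi(x))=\nabla\phi(x)-\eta\nabla V(x),
\end{equation}
so $\Psi$ is continuous. We write $\mu_k$ for the law of $X_k$ and $\bar\mu_N:=\frac1N\sum_{k=1}^N\mu_k$.

The semigroup and the generator of the process $Z_t:=\nabla\phi^\star(W_t)$ are
\[
P_tf(x):=\E[f(Z_t)\mid Z_0=x],\qquad \gen f:=\dive(A\nabla f).
\]
We need three textbook properties of diffusions in divergence form. Their standard derivation is recalled in Appendix~\ref{app:diffusion}.

\begin{proposition}\label{prop:semigroup}
Let $f:\Q\to[0,\infty)$ be continuous.
\begin{enumerate}[(a),nosep]
\item If $f\in C^2$ and $\gen f\le c$ for a constant $c\ge0$, then $P_tf\le f+ct$.
\item $\int_\Q P_tf\dd x\le\int_\Q f\dd x$.
\item If $(t,x)\mapsto P_tf(x)$ is locally bounded on $[0,\infty)\times\Q$, then it is continuous there, and for $t>0$ it is a $C^{1,2}$ solution of $\partial_tP_tf=\gen P_tf$.
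\end{enumerate}
\end{proposition}

By adding constants, (a) extends to $f$ bounded below, and (c) to $f$ bounded on either side. In particular, $P_t$ maps $C_b$ to itself. Below, ``locally bounded'' always refers to $[0,\infty)\times\Q$.

\section{Convergence rates of the mirror-Langevin algorithm}

The hypotheses and rates in this section are those of~\cite[\S3]{AC21}.

\begin{assumption}[Self-concordance]\label{as:1}
$\lvert\nabla^3\phi(x)[v,v,v]\rvert\le2M_\phi\norm{v}_{\nabla^2\phi(x)}^3$ for all $x\in\Q$ and $v\in\R^d$.
\end{assumption}

\begin{assumption}[Relative Lipschitzness]\label{as:2}
$\norm{\nabla V(x)}_{A(x)}\le L$ for all $x\in\Q$.
\end{assumption}

\begin{assumption}[Relative convexity and smoothness]\label{as:3}
For some $0\le\alpha\le\beta<\infty$ and all $x,y\in\Q$,
\[
\alpha\breg{y}{x}\le V(y)-V(x)-\inp{\nabla V(x)}{y-x}\le\beta\breg{y}{x}.
\]
\end{assumption}

The rates depend on
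\[
\boxed{\beta':=\beta+2M_\phi L.}
\]
When $M_\phi=0$ we allow $L=\infty$ and set $\beta'=\beta$.

\begin{theorem}[Weakly convex case]\label{thm:w}
Let Assumptions~\ref{as:1}--\ref{as:3} hold with $\alpha=0$ and $\beta'>0$. If $\eta\beta\le1$, then for all $N\ge1$,
\begin{equation}\label{eq:w}
\kl{\bar\mu_N}{\pi}\le\frac{\cost{\pi}{\mu_0}}{N\eta}+\beta'd\eta .
\end{equation}
In particular, for $\eps>0$ and $\eta=\min\{\frac{\eps}{2\beta'd},\frac1{\beta'}\}$, we have $\kl{\bar\mu_N}{\pi}\le\eps$ whenever
\[
N\ge\frac{4\beta'd\,\cost{\pi}{\mu_0}}{\eps^2}\max\Bigl\{1,\frac{\eps}{2d}\Bigr\}.
\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:w}.
\end{proof}

\begin{theorem}[Strongly relatively convex case]\label{thm:s}
Let Assumptions~\ref{as:1}--\ref{as:3} hold with $\alpha>0$, and let $\eps>0$.
\begin{enumerate}
\item For $\eta=\min\{\frac{\alpha\eps}{2\beta'd},\frac1{\beta'}\}$, we have $\cost{\pi}{\mu_N}\le\eps$ whenever
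\[
N\ge\frac{2\beta'd}{\alpha^2\eps}\ln\Bigl(\frac{2\cost{\pi}{\mu_0}}{\eps}\Bigr)\max\Bigl\{1,\frac{\alpha\eps}{2d}\Bigr\}.
\]
\item If $\cost{\pi}{\mu_0}\le\eps/\alpha$ and $\eta=\min\{\frac{\eps}{2\beta'd},\frac1{\beta'}\}$, then $\kl{\bar\mu_N}{\pi}\le\eps$ whenever
\[
N\ge\frac{4\beta'd}{\alpha\eps}\max\Bigl\{1,\frac{\eps}{2d}\Bigr\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:s}.
\end{proof}

The last guarantee does not use Assumptions~\ref{as:1}--\ref{as:3}.

\begin{theorem}[Non-smooth case]\label{thm:n}
Let $\phi$ be $1$-strongly convex with respect to a norm $\norm{\cdot}$, and let $\norm{\nabla V}_\star\le\lip$ on $\Q$, where $\norm{\cdot}_\star$ is the dual norm. Then for all $\eta>0$ and $N\ge1$,
\begin{equation}\label{eq:n}
\kl{\bar\mu_N}{\pi}\le\frac{\cost{\pi}{\mu_{1/2}}}{N\eta}+\frac{\eta\lip^2}{2}.
\end{equation}
In particular, for $\eta=\eps/\lip^2$, we have $\kl{\bar\mu_N}{\pi}\le\eps$ whenever $N\ge2\lip^2\cost{\pi}{\mu_{1/2}}/\eps^2$.
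\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:n}.
\end{proof}

\begin{remark}[Comparison with the statement in~\cite{AC21}]
In~\cite{AC21}, the second part of Theorem~\ref{thm:s} is printed with the step size of the first part. This is a misprint: it is proved there by applying Theorem~\ref{thm:w}, whose step size is the one given above. The printed version cannot hold. Take $d=1$, $\phi(x)=x^2/2$, $\pi=\mathcal N(0,1/\alpha)$, $\mu_0=\delta_0$, and $\eps=1/2$. For small $\alpha$ it would allow $\eta=1/4$ and $N=8$. But then $\bar\mu_8$ has second moment at most $4$, so $\kl{\bar\mu_8}{\pi}\to\infty$ as $\alpha\to0$.
\end{remark}

\section{A maximum principle for the Bregman divergence}

All three theorems come from the following estimate, which controls how the envelope of a function changes during the diffusion step. It takes the place of the entropy estimate in~\cite{AC21}.

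\begin{theorem}[ABP inequality for the diffusion step]\label{thm:abp}
Let $\phi$ be self-concordant or strongly convex. Let $f\in C_b$, and let $h:\Q\to\R$ be continuous and bounded above, with $P_th$ locally bounded. Then
\[
\int_\Q\exp\Bigl(\frac{SP_\eta(f+\eta h)-Sf}{\eta}\Bigr)\dd y\le\int_\Q e^{h}\dd x .
\]
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:abp}.
\end{proof}

The hypothesis on $\phi$ serves only to ensure that the supremum in the envelope is attained. The target enters through the choice of $h$.

\begin{corollary}\label{cor:abp}
Let $\phi$ be as in Theorem~\ref{thm:abp}, and let $P_tV$ be locally bounded. For $f\in C_b$ and $g\in\G$,
\[
\int_\Q\exp\Bigl(\frac{SP_\eta(f+\eta g-\eta V)+\eta V-Sf}{\eta}\Bigr)\dd\pi\le1 .
\]
\end{corollary}
\begin{proof}
Take $h=g-V$. Then $\int_\Q e^h\dd x=\pi(e^g)=1$, and $\mathrm{d}y=e^{V}\dd\pi$.
\end{proof}

\appendix

\section{Open questions}

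Our argument leaves two questions unanswered.
\begin{enumerate}
\item The KL bounds concern the average $\bar\mu_N$. Does another choice of test functions give comparable bounds for $\mu_N$?
\item Theorem~\ref{thm:abp} uses the exact semigroup. Is there a version with an error term when the diffusion step is simulated approximately?
\end{enumerate}

\section{Details on the diffusion step}\label{app:diffusion}

The material in this appendix is classical. For $f\in C^2(\Q)$, put $\tilde f:=f\circ\nabla\phi^\star$. Then $\nabla\tilde f\circ\nabla\phi=A\nabla f$, and taking the divergence gives
\[
\tr\bigl((\nabla^2\tilde f\circ\nabla\phi)\,\nabla^2\phi\bigr)=\gen f .
\]
The left side is the drift in It\^o's formula for $\tilde f(W_t)=f(Z_t)$, so $\gen$ is indeed the generator of $Z$. In the coordinate $w=\nabla\phi(x)$ it is locally uniformly elliptic with $C^1$ coefficients. Two facts from Schauder theory~\cite[Chapter 3]{Fri64} therefore apply to $\partial_tv=\gen v$ in this coordinate:
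\begin{itemize}[nosep]
\item on a smooth relatively compact domain, the problem with $C_c^\infty$ initial data and zero boundary data has a solution which is $C^{1,2}$ up to the boundary;
\item a pointwise limit of locally uniformly bounded solutions is a $C^{1,2}$ solution in the interior.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:semigroup}]
Exhaust $\Q$ by increasing relatively compact domains $\Q_n$ which are smooth in the coordinate $w$. Their exit times $\tau_n$ tend to infinity, since there is no explosion.

(a) It\^o's formula gives $\E_xf(Z_{t\wedge\tau_n})\le f(x)+ct$. Apply Fatou's lemma.

(b) Choose $0\le f_n\uparrow f$, with $f_n$ smooth in $w$ and compactly supported in $\Q_n$. Let $v_n$ solve the equation on $\Q_n$ with initial data $f_n$ and zero boundary data. By It\^o's formula,
\[
v_n(t,x)=\E_x[f_n(Z_t)\,;\,t<\tau_n]\ \uparrow\ P_tf(x).
\]
Since $v_n\ge0$ vanishes on $\partial\Q_n$, its gradient there is a nonpositive multiple of the outer normal $\nu$. Hence $\frac{\mathrm d}{\mathrm dt}\int_{\Q_n}v_n\dd x=\int_{\partial\Q_n}\inp{A\nabla v_n}{\nu}\le0$, and monotone convergence gives the claim.

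(c) For $t>0$, apply the second fact to the sequence $v_n$. For continuity at $(0,x_0)$, fix $n$ with $x_0\in\Q_n$. The strong Markov property gives
\[
P_tf(x)=\E_x[f(Z_t)\,;\,t<\tau_n]+\E_x[P_{t-\tau_n}f(Z_{\tau_n})\,;\,\tau_n\le t].
\]
Let $(t,x)\to(0,x_0)$. The coefficients are bounded on $\Q_n$, so $\mathbb P_x(\tau_n\le t)\to0$ and $Z_t\to x_0$ in probability. Both integrands are bounded, so $P_tf(x)\to f(x_0)$.
\end{proof}

\section{Proof of the convergence rates}

We abbreviate $x^+:=\Psi(x)$. Expanding the Bregman divergences and using~\eqref{eq:opt} gives the three-point identity~\cite{CT93}
\begin{equation}\label{eq:three}
\eta\inp{\nabla V(x)}{x^+-y}=\breg{y}{x}-\breg{y}{x^+}-\breg{x^+}{x}.
\end{equation}

\subsection{Per-iteration progress bound}

Let $Kf:=(P_\eta f)\circ\Psi$ be the transition operator of \MLA. It maps $C_b$ to itself, and $\mu_{k+1}(f)=\mu_k(Kf)$. We measure progress by the functional $f\mapsto\pi(Sf)$.

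\begin{lemma}[Per-iteration progress bound]\label{lem:step}
Let Assumptions~\ref{as:1}--\ref{as:3} hold, let $\eta\beta\le1$, and put $\lambda:=1-\alpha\eta\ge0$. For $f\in C_b$ and $g\in\G$,
\[
\pi\bigl(S_\lambda K(f+\eta g)\bigr)\le\pi(Sf)+\beta'd\eta^2 .
\]
\end{lemma}

\begin{proof}
\emph{The gradient step.} The two sides of Assumption~\ref{as:3} give
\[
V(x^+)-V(y)\le\inp{\nabla V(x)}{x^+-y}+\beta\breg{x^+}{x}-\alpha\breg{y}{x}.
\]
Multiply by $\eta$, and use~\eqref{eq:three} and $\eta\beta\le1$, to obtain
\begin{equation}\label{eq:md}
\eta V(x^+)-\lambda\breg{y}{x}\le\eta V(y)-\breg{y}{x^+}.
\end{equation}

\emph{The diffusion step.} Assumption~\ref{as:3} gives $\nabla^2V\preceq\beta\nabla^2\phi$. Assumption~\ref{as:1} is equivalent to $\pm\nabla^3\phi[v]\preceq2M_\phi\norm{v}_{\nabla^2\phi}\nabla^2\phi$ for all $v$~\cite[Corollary 5.1.1]{Nes18}. For $v=A\nabla V$ we have $\norm{v}_{\nabla^2\phi}=\norm{\nabla V}_A\le L$. Since $\partial_iA=-A\,(\partial_i\nabla^2\phi)\,A$, it follows that
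\[
\gen V=\tr(A\nabla^2V)-\tr\bigl(A\,\nabla^3\phi[A\nabla V]\bigr)\le\beta d+2M_\phi Ld=\beta'd .
\]
By Proposition~\ref{prop:semigroup}(a),
\begin{equation}\label{eq:energy}
P_tV\le V+\beta'dt .
\end{equation}
In particular, Corollary~\ref{cor:abp} applies.

\emph{Combining the steps.} Let $u:=P_\eta(f+\eta g-\eta V)$ and $c:=\beta'd\eta^2$. By~\eqref{eq:energy} and then~\eqref{eq:md},
\begin{align*}
K(f+\eta g)(x)-\lambda\breg{y}{x}
&\le u(x^+)+\eta V(x^+)-\lambda\breg{y}{x}+c\\
&\le u(x^+)-\breg{y}{x^+}+\eta V(y)+c\\
&\le Su(y)+\eta V(y)+c .
\end{align*}
Thus the bounded function $r:=S_\lambda K(f+\eta g)-Sf-c$ is at most $Su+\eta V-Sf$. Corollary~\ref{cor:abp} gives $\pi(e^{r/\eta})\le1$, so $\pi(r)\le0$ by Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:w}}\label{app:w}

Fix $g\in\G$, and define $f_0:=0$ and $f_{k+1}:=K(f_k+\eta g)$, so that $f_N=\eta\sum_{k=1}^NK^kg$. Since $Sf_0=0$, applying Lemma~\ref{lem:step} $N$ times with $\lambda=1$ gives $\pi(Sf_N)\le N\beta'd\eta^2$. By~\eqref{eq:weak},
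\[
N\eta\,\bar\mu_N(g)=\mu_0(f_N)\le\cost{\pi}{\mu_0}+N\beta'd\eta^2 .
\]
Taking the supremum over $g$ and using~\eqref{eq:dv} proves~\eqref{eq:w}. For the stated $\eta$ and $N$, both terms of the bound are at most $\eps/2$. \qed

\subsection{Proof of Theorem~\ref{thm:s}}\label{app:s}

For $f\in C_b$, inequality~\eqref{eq:weak} and Lemma~\ref{lem:step} with $g=0$ give
\[
\mu_{k+1}(f)=\mu_k(Kf)\le\lambda\,\cost{\pi}{\mu_k}+\pi(Sf)+\beta'd\eta^2 .
\]
By~\eqref{eq:kant}, $\cost{\pi}{\mu_{k+1}}\le(1-\alpha\eta)\,\cost{\pi}{\mu_k}+\beta'd\eta^2$. Therefore
\[
\cost{\pi}{\mu_N}\le e^{-\alpha\eta N}\,\cost{\pi}{\mu_0}+\frac{\beta'd\eta}{\alpha}.
\]
For the stated $\eta$ and $N$ both terms are at most $\eps/2$, which proves the first part. The second part is Theorem~\ref{thm:w} with $\cost{\pi}{\mu_0}\le\eps/\alpha$. \qed

\subsection{Analysis for the non-smooth case (Theorem~\ref{thm:n})}\label{app:n}

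Here we compose the two steps in the opposite order.

\begin{lemma}[Per-iteration progress bound; non-smooth case]\label{lem:step:n}
Under the hypotheses of Theorem~\ref{thm:n}, put $c:=\eta^2\lip^2/2$. For $f\in C_b$ and $g\in\G$,
\[
\pi\bigl(SP_\eta(f\circ\Psi+\eta g)\bigr)\le\pi(Sf)+c .
\]
\end{lemma}

\begin{proof}
Strong convexity gives $\breg{y}{x}\ge\frac12\norm{x-y}^2$, so for any fixed $y$,
\[
V(x)\le V(y)+\lip\norm{x-y}\le V(y)+\lip^2/2+\breg{y}{x}.
\]
By~\eqref{eq:gradD}, $\gen\breg{y}{\cdot}=d$. Proposition~\ref{prop:semigroup}(a) now shows that $P_tV$ is locally bounded, so Corollary~\ref{cor:abp} applies.

By the convexity of $V$ and~\eqref{eq:three},
\begin{align*}
\eta V(x)-\eta V(y)&\le\eta\inp{\nabla V(x)}{x^+-y}+\eta\lip\norm{x-x^+}\\
&\le\breg{y}{x}-\breg{y}{x^+}-\tfrac12\norm{x-x^+}^2+\eta\lip\norm{x-x^+}\\
&\le\breg{y}{x}-\breg{y}{x^+}+c .
\end{align*}
Hence $F_n:=f\circ\Psi+\eta\min\{V,n\}\in C_b$ satisfies $SF_n\le Sf+\eta V+c$. Put $u_n:=P_\eta(F_n+\eta g-\eta V)$. Corollary~\ref{cor:abp}, applied to $F_n$, yields
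\[
\int_\Q\exp\Bigl(\frac{Su_n-Sf-c}{\eta}\Bigr)\dd\pi\le1 .
\]
As $n\to\infty$ we have $u_n\uparrow u:=P_\eta(f\circ\Psi+\eta g)$, and so $Su_n\uparrow Su$. Monotone convergence and Jensen's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
Fix $g\in\G$, and define $f_0:=0$ and $f_{j+1}:=P_\eta(f_j\circ\Psi+\eta g)$. Then
\[
\mu_{k-1/2}(f_{j+1})=\mu_{k+1/2}(f_j)+\eta\,\mu_k(g),
\]
so $\mu_{1/2}(f_N)=N\eta\,\bar\mu_N(g)$. Lemma~\ref{lem:step:n} gives $\pi(Sf_N)\le Nc$, and~\eqref{eq:weak} gives $N\eta\,\bar\mu_N(g)\le\cost{\pi}{\mu_{1/2}}+Nc$. The supremum over $g$ yields~\eqref{eq:n}. For the stated $\eta$ and $N$, both terms are at most $\eps/2$.
\end{proof}

\section{Proof of the maximum principle}\label{app:abp}

We begin with the observation from the introduction.

\begin{lemma}[Second derivative test]\label{lem:contact}
Let $u\in C^2(\Q)$ and $T:=\mathrm{id}-A\nabla u$. If $x\in\Q$ maximizes $u-\breg{y}{\cdot}$, then
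\[
T(x)=y\qquad\text{and}\qquad\lvert\det\nabla T(x)\rvert\le e^{-\gen u(x)} .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:gradD}, the gradient of $\breg{y}{\cdot}-u$ is $\nabla^2\phi\,(T-y)$. It vanishes at the minimizer $x$, so $T(x)=y$. Differentiating once more and using $T(x)=y$, we find that the Hessian at $x$ is $H:=\nabla^2\phi(x)\nabla T(x)$, and $H\succeq0$. Thus $\nabla T(x)=A(x)H$ is similar to $A(x)^{1/2}HA(x)^{1/2}$, and its eigenvalues $\sigma_i$ are nonnegative. Since $\sigma\le e^{\sigma-1}$ and $\tr\nabla T=d-\gen u$,
\[
0\le\det\nabla T(x)=\prod_{i=1}^d\sigma_i\le e^{\tr\nabla T(x)-d}=e^{-\gen u(x)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
For $t\in[0,\eta]$, let
\[
u_t:=P_t(f+th),\qquad m_t:=Su_t .
\]
The function $u$ is bounded above. By Proposition~\ref{prop:semigroup}(c), it is continuous on $[0,\eta]\times\Q$, and for $t>0$ it is $C^{1,2}$ with
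\begin{equation}\label{eq:pde}
\partial_tu_t-\gen u_t=P_th .
\end{equation}

\emph{Differentiating the maximum.} Fix $y\in\Q$. Comparing with $x=y$, we may restrict the supremum defining $m_t(y)$ to those $x$ with $\breg{y}{x}\le\sup u-\min_{s}u_s(y)$. This set does not depend on $t$, and it is a compact subset of $\Q$ (Lemma~\ref{lem:compact}). Hence the supremum is attained, and $t\mapsto m_t(y)$ is continuous on $[0,\eta]$ and Lipschitz on $[s,\eta]$ for each $s>0$. Its derivative agrees for almost every $t$ with
\[
\dot m_t(y):=\limsup_{n\to\infty}n\,[m_t(y)-m_{t-1/n}(y)],
\]
which is a Borel function of $(t,y)$. If $x$ is a maximizer at time $t>0$, then $m_t(y)-m_s(y)\le u_t(x)-u_s(x)$ for all $s$, so
\begin{equation}\label{eq:envelope}
\dot m_t(y)\le\partial_tu_t(x).
\end{equation}

\emph{Integrating in space.} Fix $t>0$, and set
\[
T:=\mathrm{id}-A\nabla u_t,\qquad\Gamma:=\{x\in\Q:\lvert\det\nabla T(x)\rvert\le e^{-\gen u_t(x)}\}.
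\]
By Lemma~\ref{lem:contact}, every $y\in\Q$ equals $T(x)$ for some $x\in\Gamma$ which satisfies~\eqref{eq:envelope}. The area formula~\eqref{eq:area}, equation~\eqref{eq:pde}, Jensen's inequality, and Proposition~\ref{prop:semigroup}(b) give, in turn,
\[
\int_\Q e^{\dot m_t}\dd y
\le\int_\Gamma e^{\partial_tu_t}\lvert\det\nabla T\rvert\dd x
\le\int_\Q e^{P_th}\dd x
\le\int_\Q P_t(e^h)\dd x
\le\int_\Q e^h\dd x .
\]

\emph{Integrating in time.} For $0<s<\eta$, Jensen's inequality and Tonelli's theorem give
\[
\int_\Q\exp\Bigl(\frac{m_\eta-m_s}{\eta-s}\Bigr)\dd y
\le\frac1{\eta-s}\int_s^\eta\!\!\int_\Q e^{\dot m_t}\dd y\dd t
\le\int_\Q e^h\dd x .
\]
Let $s\downarrow0$ and apply Fatou's lemma.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:compact}
If $\phi$ is self-concordant or strongly convex, then $\{x\in\Q:\breg{y}{x}\le c\}$ is compact for all $y\in\Q$ and $c\in\R$.
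\end{lemma}

\begin{proof}
For a unit vector $\theta$, let $[0,R)$ be the set of $r\ge0$ with $y+r\theta\in\Q$, and put $p(r):=\phi(y+r\theta)$. Then
\[
\breg{y}{y+r\theta}=\int_0^rs\,p''(s)\dd s
\]
is increasing in $r$, and we claim that it tends to infinity as $r\uparrow R$. If $R<\infty$, this holds because $p'(r)\to\infty$ for a function of Legendre type~\cite[Lemma 26.2]{Roc70}. If $R=\infty$, it holds because $(p'')^{-1/2}$ grows at most linearly: it is $M_\phi$-Lipschitz under self-concordance and bounded under strong convexity.

So for each $\theta$ there is an $r$ with $y+r\theta\in\Q$ and $\breg{y}{y+r\theta}>c$. The same $r$ works on a closed neighborhood of $\theta$, and finitely many such neighborhoods cover the sphere. The sublevel set, which is closed in $\Q$, therefore lies in a finite union of compact truncated cones contained in $\Q$.
\end{proof}

\end{document}
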